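# A length–area proof of Mondello's grafting theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mondello proved that grafting half-infinite cylinders onto hyperbolic surfaces with geodesic boundary gives a homeomorphism of augmented Teichmüller spaces, which extends to infinite boundary length by Strebel's construction. We give a short proof of the full theorem, including cusps, nodes and real-analyticity. Injectivity follows from one integration by parts and the inequality $\log a\le a-1$. The behaviour at infinity follows from a new uniform estimate: the normalized weights of the hyperbolic spine and of the Strebel graph differ by $O(t^{-1/2})$, where $t$ is the total boundary length.

## 1. Introduction

Glue a half-infinite flat cylinder to each boundary geodesic of a hyperbolic surface $\Sigma$. The result $\operatorname{gr}\Sigma$ is conformally a punctured Riemann surface. The key theorem of Mondello [M1] describes this operation on a bordification of Teichmüller space. It is Theorem 5.4 in the arXiv version of [M1], and Theorem A below. It joins the Penner–Bowditch–Epstein triangulation to that of Harer–Mumford–Thurston.

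**The known proof.** The only earlier proof I know is Mondello's. It has two hard steps.

* Injectivity adapts the work of Scannell and Wolf [SW]. One constructs infinite-energy harmonic maps between noncompact surfaces with $C^{1,1}$ metrics and establishes their regularity and analytic dependence on parameters. One then linearizes the Bochner and geodesic equations and applies a covering argument.
* Continuity at infinity is proved by building quasiconformal maps region by region, around the edges, vertices and nodes of a degenerating spine, and estimating their distortion.

**What is new.** We replace both steps by length–area arguments.

1. Two grafted metrics $\rho_0,\rho_1$ on the same Riemann surface, with the same circumferences, satisfy
$$\int\Big|\nabla\log\frac{\rho_1}{\rho_0}\Big|^2+\int(\rho_1-\rho_0)^2\le 0 .$$
This gives global injectivity directly (§3).
2. We compare the spine with the Strebel graph on a single Riemann surface, so no maps between surfaces are needed. The resulting uniform estimate, Theorem B, is stronger than the continuity proved in [M1]. It handles the map and its inverse together (§5).

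The analytic assertions are proved separately in §6. The sign computation there is the one underlying [SW], but we obtain it without harmonic maps.

The length–area method is classical, and Step 1 of §5 is a quantitative form of the reduced-modulus argument in [St]. Comparisons of grafted and flat structures by harmonic maps appear in [D] and [M1]. The soft topological arguments in Lemma 1 and §4 are close to those of [M1], and are given in full. No result proved in [M1] is assumed.

## 2. Statement and standard facts

Let $S$ be a compact connected oriented surface with $n\ge1$ boundary circles and $\chi(S)<0$. Let $\Gamma$ be its mapping class group, preserving each boundary circle. Put $A=2\pi|\chi(S)|$, and let $P=\{p\in[0,1]^n:\sum p_j=1\}$.

The augmented Teichmüller space $\overline{\mathcal T}$ consists of marked hyperbolic structures on $S$ with geodesic boundary. Boundary circles may be cusps, and the curves of a multicurve may be pinched to nodes. The topology is given by Fenchel–Nielsen coordinates. Let $L:\overline{\mathcal T}\to[0,\infty)^n$ record the boundary lengths. By uniformization, $\overline{\mathcal T}_0=L^{-1}(0)$ is the augmented Teichmüller space of $n$-punctured Riemann surfaces.

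We regard a node as a pair of punctures, and a *component* is a component of the complement of the nodes. A *stratum* is obtained by fixing the pinched multicurve. Grafting does nothing at cusps, and defines a map $\operatorname{gr}:\overline{\mathcal T}\to\overline{\mathcal T}_0$.

A point of the *arc complex* $\mathfrak A$ is a system of disjoint, pairwise non-isotopic essential arcs, up to isotopy, with positive weights of sum $1$. Such a system has at most $3|\chi(S)|$ arcs. We use the $\ell^1$ distance between weights, which induces the metric topology on $\mathfrak A$. Two classical constructions give points of $\mathfrak A$.

**Spines** [BE]. Suppose $t=\sum L_j(\Sigma)>0$. On the components with nonempty boundary, the points having at least two shortest paths to $\partial\Sigma$ form a finite geodesic graph, with the cusps counted among its vertices. The two shortest paths from a point of an edge form the *dual arc* of that edge. The two projections of the edge to $\partial\Sigma$ have the same length, its *width*. Giving each dual arc the weight $2\cdot\text{width}/t$ defines $W(\Sigma)\in\mathfrak A$.

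**Strebel graphs** [St, §23]. Let $(X,p)\in\overline{\mathcal T}_0\times P$. A component of $X$ is *visible* if it has a puncture with $p_j>0$. The visible components carry a unique quadratic differential that presents them as half-infinite flat cylinders of horizontal circumference $p_j$, one around each such puncture, glued along a finite graph. All other punctures of these components are vertices of the graph. Giving the arc dual to each edge twice the length of that edge defines $H(X,p)\in\mathfrak A$. Two pairs are *visibly equivalent* if they have the same $p$ and the same marked visible components.

We use the following standard facts. None of them concerns grafting.

**(F1) Topology** ([M2, Theorem 6.1]; compare [HK, §2]). If $\Sigma_m\to\Sigma$ in $\overline{\mathcal T}$, then every compact subsurface of $\Sigma$ avoiding the nodes and cusps has $(1+o(1))$-bi-Lipschitz embeddings into $\Sigma_m$ that respect markings and geodesic boundary. In $\overline{\mathcal T}_0$, the existence of $(1+o(1))$-quasiconformal such embeddings implies convergence.

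**(F2) The group action** ([Ma], [HK], [Bu]). The space $\overline{\mathcal T}$ has a $\Gamma$-invariant metric, for instance the Weil–Petersson distance between doubles. The orbits in $\overline{\mathcal T}_0$ are closed and discrete. By Bers's pants theorem, $\{\sum L_j\le c\}/\Gamma$ is compact for each $c\geq 0$.

**(F3) The Harer–Mumford–Thurston correspondence** ([Ha]; for stable curves, [Lo], [Z], [M3]). The map $H:\overline{\mathcal T}_0\times P\to\mathfrak A$ is continuous and onto, and its fibres are the visible equivalence classes. This correspondence is needed to state the theorem, and [M1] also takes it as known.

**(F4) Families** ([ACG, Chapters XI and XV]; used only in §6). Let marked compact pointed Riemann surfaces $Y_s$ be glued from finitely many charts, each distinguished point being the origin of a chart. Suppose the transition maps $z_\lambda=\phi_{\lambda\mu}(z_\mu,s)$ extend holomorphically to complex $s$. Then $s\mapsto[Y_s]$ is real-analytic, by the universal property of Teichmüller space. Its derivative is the Kodaira–Spencer class. Thus the derivative in a given direction vanishes exactly when there are holomorphic vector fields $v_\lambda$ on the charts, vanishing at the distinguished points, with
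$$v_\lambda-v_\mu=\dot\phi_{\lambda\mu}\,\partial/\partial z_\lambda. \tag{1}$$

We also need one elementary lemma.

**Lemma 1.** *Let $\Gamma$ act by isometries on metric spaces $E$ and $E'$, with $E/\Gamma$ compact and with closed discrete orbits in $E'$. Let $F:E\to E'$ be continuous and equivariant. Then $F(e_m)\to e'$ if and only if $F^{-1}(e')$ is nonempty and $d(e_m,F^{-1}(e'))\to0$.*

*Proof.* It suffices to prove each implication along a subsequence of any given subsequence. So assume $g_me_m\to e$ for some $g_m\in\Gamma$.

If $F(e_m)\to e'$, then $g_me'\to F(e)$, so $g_me'=F(e)$ for large $m$. Hence $g_m^{-1}e\in F^{-1}(e')$, and $d(e_m,g_m^{-1}e)\to0$.

Conversely, suppose $F(a_m)=e'$ and $d(a_m,e_m)\to0$. Then $g_ma_m\to e$, so $d(F(e_m),e')=d(F(g_me_m),F(g_ma_m))\to0$. ∎

Now define
$$\widetilde{\mathcal T}=\{(\Sigma,p,t)\in\overline{\mathcal T}\times P\times[0,\infty):L(\Sigma)=tp\}\ \sqcup\ \mathfrak A,$$
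$$\mathcal Y=\big(\overline{\mathcal T}_0\times P\times[0,\infty]\big)/\!\sim,$$
where $\sim$ is visible equivalence at $t=\infty$. On $\mathfrak A\subset\widetilde{\mathcal T}$ put $t=\infty$ and $W=\mathrm{id}$. In both spaces the finite part $\{t<\infty\}$ is open, with its obvious topology. Convergence to a point at infinity means the following.

* A sequence in $\widetilde{\mathcal T}$ tends to $w\in\mathfrak A$ if $t\to\infty$ and $W\to w$ along it.
* A sequence $(X_m,p_m,t_m)$ in $\mathcal Y$ tends to $(X,p,\infty)$ if $t_m\to\infty$ and the distance from $(X_m,p_m)$ to the visible class of $(X,p)$ tends to $0$.

Orbits in $\mathfrak A$ are closed and discrete, since the weights take only finitely many values on an orbit. By Lemma 1 and (F3), the last condition is therefore equivalent to
$$t_m\to\infty\quad\text{and}\quad H(X_m,p_m)\to H(X,p). \tag{2}$$
So it is independent of representatives. It agrees with the convention of [M1], where the collapsed spaces are topologized metrically and $H$ induces a homeomorphism.

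**Theorem A (Mondello).** *Define $G:\widetilde{\mathcal T}\to\mathcal Y$ by*
$$G(\Sigma,p,t)=(\operatorname{gr}\Sigma,p,t),\qquad G(w)=(H^{-1}(w),\infty).$$
*Then $G$ is a $\Gamma$-equivariant homeomorphism that preserves topological types. Its restriction to each stratum of the finite part, and to each open simplex of $\mathfrak A$, is a real-analytic diffeomorphism onto its image.*

Our strata are manifolds with corners, and we prove analyticity up to and including their faces. This covers the finer strata in which the set of cusps is also fixed. Equivariance and preservation of topological types are immediate from the definitions.

**Theorem B.** *There is a constant $C=C(S)$ such that every $\Sigma\in\overline{\mathcal T}$ with $t=\sum L_j(\Sigma)\ge1$ satisfies*
$$\big\|W(\Sigma)-H(\operatorname{gr}\Sigma,\,L(\Sigma)/t)\big\|_1\le C\,t^{-1/2}.$$

## 3. Injectivity

We write conformal metrics as $\rho|dz|$ and omit the area element $dx\,dy$ from surface integrals.

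Near a boundary geodesic of length $L_j$, the hyperbolic metric is $dr^2+\cosh^2r\,dx^2$, with $r\ge0$ and $x\in\mathbb R/L_j\mathbb Z$. The substitution $y=-\arctan\sinh r$ turns it into $(dx^2+dy^2)/\cos^2y$. On the attached cylinder, let $y\ge0$ be the height. With $x$ suitably oriented, $z=x+iy$ is a holomorphic coordinate on $\operatorname{gr}\Sigma$, and the grafted metric is
$$\rho=1/\cos y\quad(y\le0),\qquad \rho=1\quad(y\ge0). \tag{3}$$
It has three properties.

**(a)** The function $\log\rho$ is locally $C^{1,1}$, and $\Delta\log\rho=\rho^2\mathbf 1_\Sigma$ almost everywhere.

**(b)** Every loop freely homotopic to the $j$-th boundary circle has length at least $L_j$. Indeed, collapsing the cylinders onto $\partial\Sigma$ does not increase length, and closed geodesics of $\Sigma$ minimize length in their homotopy classes.

**(c)** At the end of a cylinder, $q=e^{2\pi iz/L_j}$ is a coordinate centred at the puncture, and the metric is $\frac{L_j}{2\pi}|dq/q|$. At a cusp there is a coordinate $q=e^{2\pi iz}$ in which the metric is $|dz|/y=|dq/q|/\log(1/|q|)$.

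**Proposition 2.** *If $L(\Sigma_0)=L(\Sigma_1)$ and $\operatorname{gr}\Sigma_0=\operatorname{gr}\Sigma_1$, then $\Sigma_0=\Sigma_1$.*

*Proof.* Regard $\Sigma_0,\Sigma_1$ as subsets of one marked Riemann surface $X$, with grafted metrics $\rho_0,\rho_1$. Put $u=\log(\rho_1/\rho_0)$.

At a puncture, the two coordinates in (c) are related by $q_1=q_0e^{k(q_0)}$ with $k$ holomorphic at $0$. At a cylindrical end, $u=\log|1+q_0k'|=O(|q_0|)$. At a cusp, $u$ has the additional term $-\log(1+\operatorname{Re}k/\log|q_0|)$, and the area is finite. In both cases $u\to0$ and $q_0\,\partial u/\partial q_0\to0$. So the integrals below converge, and Green's formula has no boundary terms.

Each horizontal circle in the cylinders $X\setminus\Sigma_0$ has $\rho_0$-length $L_j$ and, by (b), $\rho_1$-length at least $L_j$. Integrating over the height, and then exchanging the two metrics, gives
$$\int_{X\setminus\Sigma_0}(\rho_1-\rho_0)\rho_0\ge0,\qquad \int_{X\setminus\Sigma_1}(\rho_0-\rho_1)\rho_1\ge0. \tag{4}$$
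Now use (a), then $\log a\le a-1$, then (4):
$$
\begin{aligned}
\int_X|\nabla u|^2=-\int_Xu\,\Delta u
&=\int_{\Sigma_0}\rho_0^2\log\frac{\rho_1}{\rho_0}+\int_{\Sigma_1}\rho_1^2\log\frac{\rho_0}{\rho_1}\\
&\le\int_{\Sigma_0}(\rho_1-\rho_0)\rho_0+\int_{\Sigma_1}(\rho_0-\rho_1)\rho_1\\
&\le\int_X(\rho_1-\rho_0)\rho_0+\int_X(\rho_0-\rho_1)\rho_1\\
&=-\int_X(\rho_1-\rho_0)^2 .
\end{aligned}
$$
Hence $\rho_0=\rho_1$. Both $\Sigma_0$ and $\Sigma_1$ are the closure of the set where this metric has curvature $-1$, so they agree as marked hyperbolic surfaces. ∎

*Remark.* The same lines prove the Scannell–Wolf injectivity theorem for grafting a closed surface along a weighted multicurve $\sum a_k\gamma_k$. The two integrals in (4) are then bounded below by $\sum a_k(\ell_1(\gamma_k)-\ell_0(\gamma_k))$ and by its negative, where $\ell_0,\ell_1$ denote hyperbolic lengths. The proof uses only their sum.

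## 4. The finite part

**Proposition 3.** *The map $G_0=(\operatorname{gr},L):\overline{\mathcal T}\to\overline{\mathcal T}_0\times[0,\infty)^n$ is a homeomorphism.*

*Proof.* Let $\Sigma_m\to\Sigma$. Extend the embeddings of (F1) over each cylinder of $\operatorname{gr}\Sigma$ as the product of the boundary map with the identity in $y$. The extensions are still $(1+o(1))$-bi-Lipschitz, hence $(1+o(1))$-quasiconformal. By (F1), $\operatorname{gr}\Sigma_m\to\operatorname{gr}\Sigma$. So $G_0$ is continuous.

By Proposition 2, $G_0$ is injective. Lemma 1, applied to the sets $\{\sum L_j\le c\}$, shows that its image is closed and its inverse is continuous.

Finally, fix the pinched multicurve and the value of $L$. The corresponding slices of the source and target are connected manifolds of the same dimension, and the first is the full preimage of the second. The image is closed in the target slice, and it is open by invariance of domain. So $G_0$ is onto. ∎

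It follows that $G$ is a homeomorphism between the finite parts, including $t=0$. Its inverse there is
$$(X,p,t)\longmapsto\big(G_0^{-1}(X,tp),\,p,\,t\big). \tag{5}$$

## 5. The boundary at infinity

*Proof of Theorem B.* The idea is that most geodesics perpendicular to $\partial\Sigma$, continued into the cylinders, stay inside a single vertical strip of the Strebel differential.

Discard the components of $\Sigma$ without geodesic boundary, and the indices with $L_j=0$. Let $X=\operatorname{gr}\Sigma$, and let $\varphi$ be its Strebel differential, scaled to have circumferences $L_j$. The letter $C$ denotes constants depending only on $S$.

**Setup.** Continue the coordinate $z$ of §3 inward until it reaches the spine. The complement of the spine in $X$ is then the disjoint union of the regions
$$\{x\in\mathbb R/L_j\mathbb Z,\ \ y>-h_j(x)\},\qquad 0<h_j\le\pi/2,$$
and (3) holds on each of them. Since $\rho\ge1$, the $dx\,dy$-area of $\Sigma$ is at most its hyperbolic area, which is at most $A$.

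The vertical rays $x=\text{const}$ are parametrized by $B=\bigsqcup_j\mathbb R/L_j\mathbb Z$, which has total length $t$. With finitely many exceptions, they meet in pairs on edges of the spine. The pairing preserves $|dx|$, because it is locally given by reflection in an edge. Call the union of two paired rays a *leaf*. The leaf containing the ray $x$ represents the arc $\alpha(x)$ dual to the edge that it crosses.

Let $\zeta=\xi+i\eta$, with $\eta>0$, be the flat coordinate on the $j$-th Strebel cylinder. Both $e^{2\pi iz/L_j}$ and $e^{2\pi i\zeta/L_j}$ are local coordinates centred at the puncture. After translating $\xi$, we therefore have
$$\zeta=z+ic_j+o(1)\quad\text{as }y\to\infty,\qquad c_j\in\mathbb R. \tag{6}$$
For almost every $x\in B$, the Strebel vertical $\xi=x$ crosses an edge of the Strebel graph. Let $\alpha'(x)$ be the arc dual to that edge. By definition, $W(\Sigma)$ and $H(X,L/t)$ are the pushforwards of $dx/t$ under $\alpha$ and $\alpha'$. So it suffices to prove
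$$\big|\{x\in B:\alpha(x)\ne\alpha'(x)\}\big|\le C\sqrt t. \tag{7}$$

Write $\varphi=f\,dz^2$ and $b=|\operatorname{Im}\sqrt f|$. Then $2b^2=|f|-\operatorname{Re}f$, and $|d\xi|=b\,|dy|$ along a leaf. On the $j$-th grafted cylinder, $f$ is holomorphic in $q=e^{2\pi iz/L_j}$ and equals $1$ at $q=0$. On each circle $y=\text{const}>0$, the mean value property gives
$$\int|f|\,dx=L_j+2\int b^2\,dx. \tag{8}$$

**Step 1: $\int_Xb^2\le A$.** By (6), the $|\varphi|$-area of $\{y<T\}$ is $\sum L_j(T+c_j)+o(1)$ as $T\to\infty$. Computing the same area with (8) gives
$$\int_\Sigma|f|+2\int_{X\setminus\Sigma}b^2=\sum L_jc_j .$$
Since $b^2\le|f|$, we get $\int_Xb^2\le\sum L_jc_j$.

By (b), each circle $\eta=\text{const}$ has $\rho$-length at least $L_j$. By Cauchy–Schwarz, the $\rho$-area of $\{\eta<T\}$ is therefore at least $\sum L_jT$. By (6), this area is at most $A+\sum L_j(T-c_j)+o(1)$. Hence $\sum L_jc_j\le A$.

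**Step 2: $\int_Xb\le Ct$.** The region $\{y\le2t\}$ has $dx\,dy$-area at most $A+2t^2$. By Step 1 and Cauchy–Schwarz, it contributes at most $Ct$.

In each cylinder, Step 1 provides a height $y_0\in(0,t)$ at which $\int b^2dx\le A/t$. At this height (8) gives $\int|f|\,dx\le Ct$. Since $|\operatorname{Im}f|\le2b|f|^{1/2}$, Cauchy–Schwarz gives $\int|\operatorname{Im}f|\,dx\le C$ there. Expand
$$f=1+\sum_{k\ge1}f_k\,e^{2\pi ik(z-iy_0)/L_j}.$$
The $k$-th Fourier coefficient of $\operatorname{Im}f$ at height $y_0$ is $f_k/2i$, so $L_j|f_k|\le C$. Choosing the square root with nonnegative real part shows that $b\le|\sqrt f-1|\,|\sqrt f+1|=|f-1|$. As $L_j\le t$ and $y_0\le t$, the part $y>2t$ of this cylinder contributes at most
$$\sum_{k\ge1}L_j|f_k|\int_{2t}^\infty e^{-2\pi k(y-t)/t}\,dy\le Ct .$$

**Step 3: proof of (7).** Let $\delta(x)$ be the integral of $|d\xi|$ along the whole leaf containing the ray $x$. By Step 2,
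$$\int_B\delta\,dx=2\int_Xb\le Ct.$$
So $\delta(x)<\sqrt t$ outside a set of measure $C\sqrt t$.

The Strebel verticals through an open edge $e$ fill a flat strip $e\times\mathbb R\subset X$. The ends of these strips divide $B$ into at most $6|\chi(S)|$ intervals. Outside another set of measure $C\sqrt t$, the point $x$ is farther than $\sqrt t$ from all endpoints of these intervals.

Take $x$ outside both sets. By (6), its leaf comes in from the puncture inside a strip, with limiting distance greater than $\sqrt t$ from both sides. Its total horizontal variation is less than $\sqrt t$, so it stays in a closed substrip. The other end of the leaf also tends to a puncture, hence to an end of the strip. The leaf is an essential arc, so it cannot return to the end from which it came. It therefore runs from one end of the strip to the other, and $\alpha(x)=\alpha'(x)$. This proves (7). ∎

*Proof that $G$ is a homeomorphism.* By §4 and (F3), $G$ is a bijection and restricts to a homeomorphism of the open finite parts. Consider a sequence $\sigma_m\in\widetilde{\mathcal T}$ with $t_m\to\infty$, and write $G(\sigma_m)=(X_m,p_m,t_m)$. Then
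$$\|W(\sigma_m)-H(X_m,p_m)\|_1\to0 .$$
Indeed, Theorem B applies when $t_m<\infty$, and the difference is zero when $t_m=\infty$. By (2), $\sigma_m\to w\in\mathfrak A$ if and only if $G(\sigma_m)\to G(w)$. ∎

## 6. Real-analyticity

It remains to show that $G$ is a real-analytic immersion on each stratum and on each open simplex. In both cases we apply (F4), one component at a time.

### Strata of the finite part

By (5), it suffices to treat $G_0$. Let $s$ denote the Fenchel–Nielsen coordinates of a component $\Sigma_s$, including its boundary lengths. The holonomy can be chosen real-analytic in $s$, also where some $L_j=0$.

Let $M\in SL_2(\mathbb R)$ be the holonomy around an end, with trace $2\cosh(\ell/2)$ and $\ell\ge0$. Then
$$\log M=\frac{\ell/2}{\sinh(\ell/2)}\big(M-\cosh(\ell/2)I\big)$$
is also analytic in $s$. Let $K_s(\omega)\,\partial_\omega$ be the corresponding Killing field on the upper half-plane. Orient the loop so that this field is $\ell\,\partial_z$ at a boundary geodesic and $\partial_z$ at a cusp. For a fixed base point $\omega_0$, the function
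$$\exp\Big(2\pi i\int_{\omega_0}^{\omega}\frac{d\omega}{K_s(\omega)}\Big)$$
is a constant multiple of the coordinate $q$ in (c).

Use this function as a chart on the disc formed by the puncture together with its cusp neighbourhood, or with its cylinder and a collar. For $s$ near a given value, cover the rest of the surface by the projections of finitely many fixed small discs in the half-plane. Each transition map is a holonomy element, possibly composed with the displayed function. By (F4), $G_0$ is real-analytic.

Now take a vector in the kernel of $dG_0$. It is tangent to a line on which $L$ is constant. Along this line, rescale the end charts to be exactly the coordinates $q$ of (c). In each chart the hyperbolic metric then has a formula independent of $s$, and the transition maps are isometries. So the right side of (1) is a Killing field.

Let $v_\lambda$ be the holomorphic fields given by (F4). Since their differences are Killing, the Lie derivatives of the hyperbolic metric $g$ define a single function $u$ on $\Sigma$ by
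$$\mathcal L_{v_\lambda}g=2u\,g .$$
The local flow of $v_\lambda$ pulls $g$ back to conformal metrics of curvature $-1$. Differentiating $\Delta\log\rho=\rho^2$ along this flow gives
$$\Delta u=2\rho^2u .$$

In an end chart, write $v_\lambda=F\,\partial_z$. Since $v_\lambda$ vanishes at the puncture, $F=\sum_{k\ge0}F_kq^k$ is holomorphic on the whole disc. Put $V=\operatorname{Im}F$, so that $\operatorname{Re}F'(z)=V_y$ and $u=V_y+V\,\partial_y\log\rho$.

* At a cusp, $u=V_y-V/y$. Both $u$ and $u_y$ tend to $0$, so the cusp contributes no boundary term to Green's formula.
* Near a boundary geodesic, $u=V_y+V\tan y$. On $y=0$ we get $u=V_y$ and $u_y=V_{yy}+V$. The modes $V_k=\operatorname{Im}(F_kq^k)$ are orthogonal on this circle and satisfy $\partial_yV_k=-a_kV_k$, where $a_k=2\pi k/L_j$. Hence
$$\int_{y=0}u\,u_y\,dx=-\sum_{k\ge0}a_k(1+a_k^2)\int_{y=0}V_k^2\,dx\le0 .$$

The outward normal of $\Sigma$ is $\partial_y$, so Green's formula gives
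$$\int_\Sigma\big(|\nabla u|^2+2\rho^2u^2\big)\le0 .$$
Thus $u=0$, and every $v_\lambda$ is a Killing field on $\Sigma$. By (1), moving the charts by isometries makes all transition maps stationary to first order. So the lengths of all closed geodesics have zero derivative. Their differentials span the cotangent space of the Teichmüller space with fixed $L$, so our vector is zero.

Therefore $G_0$ is a bijective analytic immersion between strata of equal dimension. By the inverse function theorem, it is an analytic diffeomorphism.

### Simplices at infinity

On an open simplex the Strebel graph is fixed, and its edge lengths $\ell_e$ and the circumferences $p_j$ are linear in $w$. Cover a visible component by three kinds of chart:

* a flat coordinate $\zeta$ along each edge;
* $q=e^{2\pi i\zeta/p_j}$ on each cylinder;
* a coordinate $q$ with $\zeta=q^{d/2}$ at each vertex of valence $d$.

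In the flat coordinates, the transition maps are $\zeta\mapsto\pm\zeta+c(w)$, with $c$ real and linear. By (F4), $w\mapsto H^{-1}(w)$ is real-analytic as a map to the product of $P$ with the Teichmüller spaces of the visible components.

Suppose its derivative vanishes in some direction. Then $\dot p=0$, and (F4) gives fields $v_\lambda=F_\lambda\partial_\zeta$ with $F_\lambda=\pm F_\mu+\dot c$. So the functions $|\operatorname{Im}F_\lambda|$ agree on overlaps. Away from the vertices, the resulting function is locally the absolute value of a harmonic function. This includes the centres of the cylinder charts, where $F_\lambda$ is holomorphic in $q$.

At a vertex, write $v_\lambda=a(q)\partial_q$, so that $F_\lambda=\frac d2q^{d/2-1}a(q)$. Either $d\ge3$, or the vertex is a puncture and $a(0)=0$. In both cases $F_\lambda\to0$ at the vertex. The maximum principle on the compact surface now gives $\operatorname{Im}F_\lambda\equiv0$. Hence each $F_\lambda$ is constant, and it is zero in the vertex charts.

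The flat coordinates $\zeta_\lambda,\zeta_\mu$ measured from the two ends of an edge $e$ satisfy $\zeta_\lambda+\zeta_\mu=\ell_e$ when continued along it. Therefore $\dot\ell_e=F_\lambda+F_\mu=0$ for every edge, and $\dot w=0$. So $G$ is an analytic immersion on the simplex. It is already known to be a homeomorphism onto its image. This completes the proof of Theorem A. ∎
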